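\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\Db}{\bar D}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\rk}{rank}

\title{Classification of $N=4$ Sugawara constructions\\
and their mKdV-type superhierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All local Sugawara constructions of the small $N=4$ superconformal algebra,
long and short, classical and quantum, are determined for the $N=2$ affine
extension of an even-dimensional reductive Lie algebra. Apart from a
free-field summand, they are labelled by two-coloured sets of orthogonal
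roots obeying a length condition in the Weyl group. The list is strictly
larger than the one provided by Wolf space cosets. A basic classical Lie
superalgebra, enlarged by an abelian summand, admits a long construction for
some choice of positive roots unless it is $sl(m|n)$ or $psl(m|m)$ with all
indices odd. In particular $\widehat{sl(2|1)}$ has one when both simple
roots are odd. The $\widehat{sl(2n+1)}$ supercurrents carry $2^n-1$
inequivalent mKdV-type hierarchies with global $N=4$ supersymmetry.
\end{abstract}

\section{Introduction}

Integrable equations of KdV type are often Hamiltonian with respect to a
conformal algebra. Each realization of that algebra by affine currents then
produces a modified hierarchy. For the $N=4$ super KdV (SKdV) hierarchy
\cite{SKdV} the relevant algebra is the minimal, or small, $N=4$
superconformal algebra (SCA). It is therefore natural to ask for all
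realizations of this SCA by $N=2$ affine supercurrents.

Ivanov, Krivonos and Toppan treated $sl(2)\oplus u(1)$ in \cite{IKT1}, and
$sl(3)$ and $sl(2|1)$ in \cite{IKT2}, by direct evaluation of operator
products. For $sl(3)$ they found two constructions with non-zero central
charge. The ``short'' one lives on a subalgebra. The ``long'' one involves
all supercurrents and makes the modified hierarchy $N=4$ supersymmetric.
For $sl(2|1)$ they found no long construction. They left open the quantum
case, an $N=4$ coset construction, and the classification of affine
superalgebras with hidden $N=4$ supersymmetry.

For ordinary Lie algebras several existence results are known. Compact
groups with $N=4$ supersymmetry were listed in \cite{SSTP}. The
corresponding hypercomplex structures were constructed in \cite{Joyce} and
classified in \cite{DT}. Cosets built on Wolf spaces, that is, on highest
roots, carry $N=4$ SCAs \cite{Wolf}. The work closest to ours is
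Parkhomenko's \cite{Par}. He obtains a long quantum construction from two
mutually inverse 2-cocycles on a Manin triple, and a second one if the
cocycles are exact; $sl(3)$ is among his examples. For Lie superalgebras
the $N=2$ constructions were given in \cite{AIS,CRS}. Constructions which
are not cosets are familiar at lower $N$ from the superconformal master
equation \cite{GHKO}. We know of no complete list of $N=4$ constructions
beyond the low-rank cases of \cite{IKT2}.

We obtain three results.

First, we give the complete list for reductive Lie algebras of any rank, at
any non-zero level, classically and quantum mechanically (Theorem 1). No
ansatz and no reality condition is imposed on the composite currents. The
elementary constructions correspond to the so-called quantum roots, which
include all long positive roots. They thus extend the Wolf space
construction beyond highest roots. Every construction is a sum of mutually
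commuting elementary ones and a free-field piece.

Second, we decide which basic classical Lie superalgebras, and which of
their positive root systems, admit a long construction after an abelian
summand is added (Theorem 2). The negative result of \cite{IKT2} for
$sl(2|1)$ turns out to depend on the simple roots chosen there.

Third, we separate the induced hierarchies. The single $N=4$ supersymmetric
hierarchy on $\widehat{sl(3)}$ becomes a family of $2^n-1$ inequivalent
ones on $\widehat{sl(2n+1)}$.

We work with lowest components of $N=2$ superfields. This reduces the
problem to finite-dimensional linear algebra, which is the same in the
classical and quantum cases.

\section{$N=2$ conventions and a test for the minimal $N=4$ SCA}

We write $[A_\lambda B]=\sum_{n\ge0}\lambda^nA_{(n)}B/n!$, where $A_{(n)}B$
is the coefficient of $(z-w)^{-n-1}$ in $A(z)B(w)$. Let $\g$ be a complex
Lie algebra with a non-degenerate invariant form. Its superaffinization $V$
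\cite{KT} is freely generated by fermions $\psi(a)$ of weight $1/2$ and
currents $K(a)$ of weight 1, with
\begin{gather}
[K(a)_\lambda K(b)]=K([a,b])+\lambda(a,b),\nonumber\\
[K(a)_\lambda\psi(b)]=\psi([a,b]),\qquad
[\psi(a)_\lambda\psi(b)]=(a,b). \label{aff}
\end{gather}
Here $V$ is either the Poisson algebra of differential polynomials
($\hbar=0$) or the universal vertex algebra ($\hbar=1$). In both cases only
constants are killed by $\partial$. The odd derivation $S\psi(a)=K(a)$,
$SK(a)=\partial\psi(a)$ squares to $\partial$.

For $X\in so(\g)$ let $\Theta(X)$ be the fermion bilinear with
$\Theta(X)_{(0)}\psi(a)=\psi(Xa)$. It obeys
\begin{equation}\label{theta}
[\Theta(X)_\lambda\Theta(Y)]=\Theta([X,Y])+\tfrac12\hbar\lambda\tr XY .
\end{equation}
The currents $j(a)=K(a)-\Theta(\ad a)$ generate the commutant of the
fermions. The weight-one fields $j(p)+\Theta(X)$ form the Lie algebra
$V_1=\g\oplus so(\g)$ under the $(0)$-product.

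Let $e_i,e^i$ be dual bases of $\g$. For $M\in{\rm End}\,\g$ and
$\phi\in\Lambda^3\g$, let $(M,\phi)$ denote the zero mode of
$\sum\psi(Me^i)j(e_i)$ plus the cubic fermion polynomial $\phi$. The pair
can be read off from the action of this zero mode on the fermions. One has
\begin{equation}\label{act}
\bigl[(j(p)+\Theta(X))_{(0)},(M,\phi)\bigr]=(XM-M\ad p,\;X\cdot\phi).
\end{equation}
Moreover $S=(1,\tau)$, where $\tau$ is a fixed non-zero multiple of the form
$([a,b],c)$. Indeed, $\tau$ can be normalized so that both sides agree on the
fermions. Their difference then preserves the commutant of the fermions.
This commutant has only integer weights, so the difference vanishes.

An $N=2$ structure is a splitting $\g=\g_+\oplus\g_-$ into isotropic
subalgebras, with projectors $P_\pm$. Under $\Theta(P_+-P_-)_{(0)}$ the
derivation $S$ splits into parts of charges $+1$ and $-1$,
\[
D=(P_+,\tau_+),\qquad \Db=(P_-,\tau_-),\qquad
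\tau_\pm\in\Lambda^2\g_\pm\otimes\g_\mp .
\]
Hence $D^2=\Db^2=0$ and $\{D,\Db\}=\partial$, and
\begin{equation}\label{constr}
D\psi(a)=\Theta(P_+\ad a\,P_-)\quad(a\in\g_+),\qquad
\Db\psi(a)=\Theta(P_-\ad a\,P_+)\quad(a\in\g_-).
\end{equation}
These are the nonlinear chirality constraints on the $N=2$ affine
supercurrents \cite{HS,AIS}. The other derivatives follow from
$(D+\Db)\psi(a)=K(a)$.

The minimal $N=4$ SCA with $c=6\kappa$ consists of $sl(2)$ currents $E,J,F$,
four supercurrents and a stress tensor. A \emph{Sugawara construction} is a
weight-preserving realization of it in $V$, in which $D,\Db$ act on these
eight fields as the zero modes of the $N=2$ supercurrents $G^+,G^-$. This
says that $E,J,F$ are lowest components of $N=2$ superfields obeying the
$N=4$ superfield OPEs. In particular $DE=\Db F=0$, and the other fields are
\[
G^+=-DJ,\quad G^-=\Db J,\quad DF,\quad \Db E,\quad T=\tfrac12[D,\Db]J .
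\]
The superfields $J,W,\overline W$ of \cite{IKT2} correspond to $-J,E,-F$ at
$\kappa=1$, up to the sign convention for $\{D,\Db\}$. A construction is
\emph{long} if $G^+_{(0)}=D$ and $G^-_{(0)}=\Db$ on all of $V$.

Put $\s={\rm span}(E,J,F)$. The brackets with one entry in $\s$ are:
\begin{itemize}
\item[(a)] those of affine $sl(2)$, with $[J_\lambda E]=2E$,
$[J_\lambda F]=-2F$, $[E_\lambda F]=J+\kappa\lambda$;
\item[(b)] those of two doublets of affine primaries, $G^+$ and
$F_{(0)}G^+=-DF$, and $G^-$ and $E_{(0)}G^-=-\Db E$;
\item[(c)] $[A_\lambda T]=\lambda A$ for $A\in\s$.
\end{itemize}
All other brackets follow by applying $D$ and $\Db$.

\begin{lemma}
An $sl(2)$-triple $(E,J,F)$ in $V_1$ defines a Sugawara construction if and
only if $DE=\Db F=0$ and
\begin{equation}\label{test}
D=D_0+D_1,\qquad \Db=\Db_0+\Db_{-1},
\end{equation}
where the subscripts are charges under $J_{(0)}$. In that case
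$G^+_{(0)}=D_1$ and $G^-_{(0)}=\Db_{-1}$.
\end{lemma}

\begin{proof}
We always have $G^+_{(0)}=[J_{(0)},D]$ and $G^-_{(0)}=-[J_{(0)},\Db]$. So
$J_{(0)}G^\pm=\pm G^\pm$ implies \eqref{test}.

Conversely, assume the stated conditions. Then (a) holds because the
$(1)$-product on $V_1$ is an invariant form. Separating charges in $DE=0$
gives $D_0E=D_1E=0$, so $D_0$ and $D_1$ commute with $E_{(0)}$. They lie in
the finite-dimensional module \eqref{act}. Hence $D_1$ is the top of a
doublet, while $D_0$ is a singlet and kills all of $\s$.

It follows that $G^+=-D_1J$ has charge 1 and is killed by $E_{(0)}$. Apply
the skew-symmetry relation
\begin{equation}\label{skew}
A_{(0)}G=-G_{(0)}A+\partial(A_{(1)}G)\qquad(A\in V_1,\ G\in V_{3/2})
\end{equation}
to $G=G^+$ and $A=E,J$. It gives $E_{(1)}G^+=J_{(1)}G^+=0$. The vectors
$E\otimes G^+$ and $J\otimes G^+$ generate the product of the triplet and
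the doublet, so all $(1)$-products between these vanish. The same argument
applies to $G^-$. This proves (b).

The charge $\mp1$ parts of $\{D,\Db\}=\partial$ are
$\{D_0,\Db_{-1}\}=\{D_1,\Db_0\}=0$. Hence $D_0G^-=\Db_0G^+=0$, and
\[
G^+_{(0)}G^-=DG^-=T+\tfrac12\partial J,\qquad
G^-_{(0)}G^+=\Db G^+=T-\tfrac12\partial J .
\]
Skew-symmetry now forces
$[G^\pm{}_\lambda G^\mp]=T\pm\frac12\partial J\pm\lambda J+\kappa'\lambda^2$
for some constant $\kappa'$. Apply $D$ to $[J_\lambda G^-]=-G^-$ and $\Db$
to $[J_\lambda G^+]=G^+$. The two results are
$[J_\lambda T]=\lambda J\pm(\kappa'-\kappa)\lambda^2$, so $\kappa'=\kappa$.
Applying $D$ to $[E_\lambda G^-]=-\Db E$ gives $[E_\lambda T]=\lambda E$,
and likewise for $F$. This proves (c).
\end{proof}

\section{Superaffine reductive algebras}

Let $\g=\n_-\oplus\h\oplus\n_+$ be reductive and even-dimensional, with
positive roots $\Delta_+$. We take the form to be a non-zero complex
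multiple of one which is positive definite on a real form of $\h$ containing
the coroots. We put $\g_\pm=\h_\pm\oplus\n_\pm$, where $\h_\pm$ are complex
conjugate, complementary, isotropic subspaces of $\h$. These are the $N=2$
structures coming from the compact group \cite{SSTP,HS}.

For $\gamma\in\Delta_+$ let $e_\gamma,h_\gamma,f_\gamma$ be the standard
basis of $sl(2)_\gamma$. Put $t_\gamma=P_+h_\gamma$,
$\bar t_\gamma=P_-h_\gamma$ and $k_\gamma=(e_\gamma,f_\gamma)$. Isotropy
gives $\gamma(t_\gamma)=\gamma(\bar t_\gamma)=1$ and
$(t_\gamma,\bar t_\gamma)=k_\gamma$. For any root $\alpha$, the numbers
$\alpha(t_\gamma)$ and $\alpha(\bar t_\gamma)$ are complex conjugate and
have sum $\alpha(h_\gamma)$. Define
\[
B_\gamma=P_+\ad e_\gamma\,P_-,\quad
\bar B_\gamma=P_-\ad f_\gamma\,P_+,\quad
\Phi_\gamma=\{\alpha\in\Delta_+:\gamma-\alpha\in\Delta_+\}.
\]
Call $\Gamma\subset\Delta_+$ \emph{admissible} if
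\begin{itemize}
\item[(A1)] $\delta(t_\gamma)=\delta(\bar t_\gamma)=0$ for distinct
$\gamma,\delta\in\Gamma$;
\item[(A2)] for $\gamma\in\Gamma$ and $\alpha\in\Phi_\gamma$, the
$\gamma$-string through $\alpha$ is $\{\alpha,\alpha-\gamma\}$;
\item[(A3)] the sets $\Phi_\gamma$, $\gamma\in\Gamma$, are pairwise
disjoint.
\end{itemize}
By (A2), $\alpha(h_\gamma)=1$ on $\Phi_\gamma$. Together with (A1) this shows
that $\Gamma$ does not meet any of these $\Phi_\gamma$. Thus
$\gamma-\delta$ is not a root, and by orthogonality neither is
$\gamma+\delta$.

\begin{theorem}
For $\hbar=0$ and for $\hbar=1$, the Sugawara constructions in $V$ are
exactly
\begin{align}
E&=\sum_{\gamma\in\Gamma_1}a_\gamma D\psi(f_\gamma)
  +\sum_{\gamma\in\Gamma_0}a_\gamma D\psi(e_\gamma)+\Theta(\beta),\nonumber\\
F&=\sum_{\gamma\in\Gamma_1}a_\gamma^{-1}\Db\psi(e_\gamma)
  +\sum_{\gamma\in\Gamma_0}a_\gamma^{-1}\Db\psi(f_\gamma)+\Theta(\bar\beta),
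  \label{list}\\
J&=\Theta(\pi_+-\pi_-)-\sum_{\gamma\in\Gamma_1}K(h_\gamma).\nonumber
\end{align}
Here $\Gamma=\Gamma_0\sqcup\Gamma_1$ is admissible and $a_\gamma\neq0$. The
maps $\beta:\h_-\to\h_+$ and $\bar\beta:\h_+\to\h_-$ are skew, are extended
by zero to $\g$, and obey
\begin{equation}\label{beta}
\beta\bar\beta\beta=\beta,\qquad \bar\beta\beta\bar\beta=\bar\beta,\qquad
\beta\bar t_\gamma=\bar\beta t_\gamma=0\quad(\gamma\in\Gamma).
\end{equation}
Finally $\pi_+=\sum_\Gamma B_\gamma\bar B_\gamma+\beta\bar\beta$ and
$\pi_-=\sum_\Gamma\bar B_\gamma B_\gamma+\bar\beta\beta$. The central charge
is $6\kappa$, where
\begin{equation}\label{level}
\kappa=\sum_{\Gamma_1}k_\gamma+\hbar\Bigl(\sum_{\Gamma_0}\hgt\gamma^\vee
-\sum_{\Gamma_1}\hgt\gamma^\vee+\tfrac12\rk\beta\Bigr)
\end{equation}
and $\hgt\gamma^\vee$ is the height of the coroot. The construction is long
if and only if $\pi_+=P_+$.
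\end{theorem}

The maximal torus commutes with $D,\Db$ and can be used to set all
$a_\gamma=1$. In this section we verify that \eqref{list} is a Sugawara
construction. Completeness is proved in Section 4.

\paragraph{Admissibility in the Weyl group.}
Let $\Inv(w)=\{\alpha>0:w\alpha<0\}$. Recall that this set has $\ell(w)$
elements with sum $\rho-w\rho$. Both it and its complement in $\Delta_+$ are
closed under addition of roots. For a reflection we get
\[
2\hgt\gamma^\vee=\sum_{\alpha\in\Inv(s_\gamma)}\alpha(h_\gamma)
\ \ge\ \ell(s_\gamma)+1 .
\]
Consider the $\gamma$-strings, other than that of $\pm\gamma$, which contain
roots of both signs. They cover $\Inv(s_\gamma)\setminus\{\gamma\}$. Each
contains exactly one element of $\Phi_\gamma$ and has its top in
$\Inv(s_\gamma)$. So equality holds if and only if $\gamma$ obeys (A2), and
then $\Inv(s_\gamma)=\Phi_\gamma\cup\{\gamma\}$. Roots with this property are
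known as \emph{quantum roots}. They are the long roots together with the
short roots that involve no long simple root \cite{LNSSS}.

Recall also that $\ell(xy)=\ell(x)+\ell(y)$ if and only if $\Inv(x)$ and
$\Inv(y^{-1})$ are disjoint, and that then $\Inv(y)\subset\Inv(xy)$. For
commuting involutions this gives $\Inv(xy)=\Inv(x)\sqcup\Inv(y)$. Put
$w=\prod_\Gamma s_\gamma$. In the presence of (A1), conditions (A2) and (A3)
are therefore equivalent to the single equation
\begin{equation}\label{length}
\ell(w)=\sum_{\gamma\in\Gamma}(2\hgt\gamma^\vee-1),
\end{equation}
and they imply $\Inv(w)=\bigsqcup_\Gamma(\Phi_\gamma\cup\{\gamma\})$.

\paragraph{One root.}
For a quantum root $\gamma$ put
\[
\mathfrak u_\gamma={\rm span}(e_\gamma,f_\gamma,t_\gamma,\bar t_\gamma),\qquad
\mathfrak p_\gamma=\bigoplus_{\alpha\in\Phi_\gamma}
(\g_\alpha\oplus\g_{-\alpha}).
\]
Identify the four basis vectors of $\mathfrak u_\gamma$ with the matrix
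units $E_{12},E_{21},E_{11},-E_{22}$ of $gl(2)$. For $x\in sl(2)_\gamma$ let
$\sigma_\gamma(x)$ be left multiplication by $x$ on $\mathfrak u_\gamma$,
$\ad x$ on $\mathfrak p_\gamma$, and zero on the orthogonal complement of
these two spaces. All three spaces are $sl(2)_\gamma$-stable, so
\[
[\sigma_\gamma(x),\sigma_\gamma(y)]=[\ad x,\sigma_\gamma(y)]
=\sigma_\gamma([x,y]).
\]
Inspection of the three spaces gives $\sigma_\gamma(e_\gamma)=B_\gamma$ and
$\sigma_\gamma(f_\gamma)=\bar B_\gamma$. Thus both
\[
x\mapsto\Theta(\sigma_\gamma(x))\qquad\text{and}\qquad
x\mapsto K(x)-\Theta(\sigma_\gamma(x))
\]
are homomorphisms $sl(2)_\gamma\to V_1$. Evaluate the first on
$(a_\gamma e_\gamma,h_\gamma,a_\gamma^{-1}f_\gamma)$ and the second on
$(a_\gamma f_\gamma,-h_\gamma,a_\gamma^{-1}e_\gamma)$. By \eqref{constr}
the results are the $\Gamma_0$ and $\Gamma_1$ summands of \eqref{list}. The
operator $B_\gamma\bar B_\gamma$ is the projector onto
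$(\mathfrak u_\gamma\oplus\mathfrak p_\gamma)\cap\g_+$, a space of dimension
$2\hgt\gamma^\vee$.

\paragraph{Several roots.}
Let $\gamma\ne\delta$ lie in $\Gamma$. By (A1) and (A3), $\sigma_\gamma$ and
$\sigma_\delta$ are supported on orthogonal subspaces. Also $sl(2)_\gamma$
commutes with $\mathfrak u_\delta$. We claim that it preserves
$\mathfrak p_\delta$.

Let $\alpha\in\Phi_\delta$ and suppose that $\alpha\pm\gamma$ is a root. It
is positive, because $\alpha\notin\Phi_\gamma\cup\{\gamma\}$. It takes the
value 1 on $h_\delta$, so $(\delta-\alpha)\mp\gamma$ is a root too. The
latter is positive by the same argument applied to
$\delta-\alpha\in\Phi_\delta$. Hence $\alpha\pm\gamma\in\Phi_\delta$, as
claimed.

Consequently $\ad sl(2)_\gamma$ commutes with $\sigma_\delta$. By
\eqref{beta}, $(\beta,[\beta,\bar\beta],\bar\beta)$ is a further triple,
which commutes with all $\sigma_\gamma$ and $\ad sl(2)_\gamma$. So
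\eqref{list} is a sum of commuting $sl(2)$-triples. Their levels add. Formula
\eqref{level} follows from \eqref{theta} and
\[
\tr(\ad f_\gamma\,B_\gamma)=\tr(\bar B_\gamma\ad e_\gamma)
=\tr B_\gamma\bar B_\gamma=2\hgt\gamma^\vee .
\]

It remains to apply Lemma 1. We have $DE=\Db F=0$ by \eqref{constr} and
$D^2=\Db^2=0$. Since $K(h)_{(0)}$ commutes with $D,\Db$ for $h\in\h$, the
charges in \eqref{test} are those of $\pi_+-\pi_-$. Let $\m_\pm$ and
$\m'_\pm$ be the image and kernel of the projector $\pi_\pm$ in $\g_\pm$.
Their roots are $\pm\Inv(w)$ and the complementary sets, so all four are
subalgebras. Also $(\m_\pm,\m'_\mp)=0$.

In $D=(P_+,\tau_+)$ the first entry has the charge 1 part $\pi_+$ and the
charge 0 part $P_+-\pi_+$. The second entry could also have charges 2 and
$-1$. These components are given by $([\m_-,\m_-],\m'_+)$ and
$([\m'_-,\m'_-],\m_+)$, and both vanish. The same holds for $\Db$, so
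\eqref{test} is satisfied. We also see that $D_0=\Db_0=0$ exactly when
$\pi_+=P_+$.

\paragraph{Examples.}
For $sl(3)$ one has $\beta=0$, and a non-empty $\Gamma$ is a single root. The
highest root, placed in $\Gamma_1$, gives the long construction of
\cite{IKT2}. Placed in $\Gamma_0$ it gives their topological algebra. The two
simple roots give the short construction and its mirror image under
$D\leftrightarrow\Db$, each with a topological partner.

For $sl(n)$ plus a centre, draw $\epsilon_i-\epsilon_j$ as an arc from $i$ to
$j$. The admissible sets are the non-crossing partial matchings which obey
(A1).

In a simply laced algebra every single positive root is admissible, for
every choice of $\h_\pm$. In $so(8)$ take the sum $\gamma$ of the four simple
roots. It gives quantum $N=4$ SCAs with $c=24$ and $c=6(k_\gamma-4)$. The
space $\mathfrak u_\gamma\oplus\mathfrak p_\gamma$ has dimension 16 and
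generates all of $so(8)$, whereas the corresponding space for the highest
root has dimension 20. So it is not the Wolf space coset of $so(8)$ or of
any subalgebra.

\section{Completeness of the list}

We shall use the following result, which is proved in the Appendix.

\begin{lemma}
Let $B=\sum_{\gamma\in\Gamma}a_\gamma B_\gamma+\beta$, where
$\Gamma\subset\Delta_+$, all $a_\gamma\ne0$, and $\beta:\h_-\to\h_+$ is skew.
Suppose that $B$ obeys the classical Yang--Baxter equation
\begin{equation}\label{YB}
([Bx,By],z)+([By,Bz],x)+([Bz,Bx],y)=0\qquad(x,y,z\in\g_-).
\end{equation}
Then $\Gamma$ is admissible and $\im\beta\subset\im B$. For
$\gamma\in\Gamma$ one has $\beta\bar t_\gamma=0$, and $\im B$ contains
$t_\gamma$, $e_\gamma$ and all $\g_\alpha$ with $\alpha\in\Phi_\gamma$. The
same holds with $+$ and $-$ exchanged.
\end{lemma}

Let $(E,J,F)$ be any Sugawara construction.

\paragraph{Step 1: chirality.}
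Write $E=j(u)+\Theta(X)$. From $[E_{(0)},D]=0$ and \eqref{act} we get
$XP_+=P_+\ad u$. Hence $u$ normalizes $\g_-$, so $u\in\h\oplus\n_-$. Since
$u$ is zero or the nilpotent element of an $sl(2)$-triple in $\g$, we have
$u\in\n_-$. The same equation and the skewness of $X$ fix all blocks of $X$
except $\omega=P_+XP_-$. The result is
\begin{equation}\label{Eform}
E=D\psi(u)+\Theta(\omega)=K(u)+\Theta(\omega-U),\qquad U=P_-\ad u\,P_+ .
\end{equation}
Similarly $F=K(\bar u)+\Theta(\bar\omega-\bar U)$, with $\bar u\in\n_+$,
$\bar U=P_+\ad\bar u\,P_-$ and $\bar\omega:\g_+\to\g_-$.

By \eqref{constr}, $D$ acts on the exterior algebra of the $\psi(\g_+)$ as
the Chevalley--Eilenberg differential of $\g_-$. So $DE=0$ says that $\omega$
is a 2-cocycle of $\g_-$. Each $\h$-weight component $\omega_\mu$ is then a
cocycle. By Cartan's homotopy formula it is exact if $\mu(\h_-)\ne0$. Thus
\begin{equation}\label{exact}
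\mu(\h_-)\neq0\quad\Longrightarrow\quad
\omega_\mu\in\mathbb CB_\mu\ \text{ if }\mu\in\Delta_+,\qquad
\omega_\mu=0\ \text{ otherwise}.
\end{equation}
A non-zero real weight cannot vanish on $\h_-$. Therefore
\[
u=\sum_{\Gamma_1}a_\gamma f_\gamma,\quad
\omega=\sum_{\Gamma_0}b_\gamma B_\gamma+\beta,\quad
\bar u=\sum_{\bar\Gamma_1}\bar a_\gamma e_\gamma,\quad
\bar\omega=\sum_{\bar\Gamma_0}\bar b_\gamma\bar B_\gamma+\bar\beta,
\]
where the four sets are the supports of the coefficients.

\paragraph{Step 2: the Yang--Baxter equation.}
By the proof of Lemma 1, $S$ contains only spins 0 and $1/2$. So
$(\ad E_{(0)})^2S=0$. Put $\sigma=\omega-U$. Since $K(u)_{(0)}$ commutes
with $S$, equation \eqref{act} turns this condition into
\[
[\ad u,\sigma]+\sigma^2=0,\qquad
[\ad u,\sigma]\cdot\tau+\sigma\cdot(\sigma\cdot\tau)=0 .
\]
In the first equation one term is skew and the other symmetric, so both
vanish. Their blocks with respect to $\g_+\oplus\g_-$ give
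\begin{equation}\label{Uom}
U\omega=\omega U=0,\qquad [\ad u,\omega]=0 .
\end{equation}
The second equation becomes $([\sigma x,\sigma y],z)+\text{cyclic}=0$. Its
restrictions to $\g_-$ and $\g_+$ are the Yang--Baxter equations for $\omega$
and $U$. The same reasoning applies to $F$. By Lemma 2, each of
$\Gamma_0,\Gamma_1,\bar\Gamma_0,\bar\Gamma_1$ is admissible.

\paragraph{Step 3: the roots in $\Gamma_1$.}
Projecting the $sl(2)$ relations to $\g$ gives $(\ad\bar u)^2u=-2\bar u$.
For $\gamma\in\bar\Gamma_1$, admissibility gives
$(\ad\bar u)^2f_\gamma=-2\bar a_\gamma^2e_\gamma$. Pairing the first identity
with $f_\gamma$, we find $a_\gamma\bar a_\gamma=1$. By symmetry
$\bar\Gamma_1=\Gamma_1$. So $E'=D\psi(u)$ and $F'=\Db\psi(\bar u)$ belong to
one of the triples of Section 3, and $[u,\bar u]=-\sum_{\Gamma_1}h_\gamma$.

For $h\in\h_+$ we have $Uh=\sum_{\Gamma_1}a_\gamma\gamma(h)f_\gamma$. Also
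$U$ is non-zero on $\g_\alpha$ for $\alpha\in\Phi_\gamma$,
$\gamma\in\Gamma_1$. Now $U$ kills $\im\omega$, which is described in
Lemma 2. Hence, for $\gamma\in\Gamma_1$ and $\delta\in\Gamma_0$,
\[
\gamma(t_\delta)=0,\qquad \Phi_\gamma\cap\Phi_\delta=\emptyset,\qquad
\beta\bar t_\gamma=0 .
\]
By conjugation and symmetry of the form, the first equation gives (A1) for
this pair. So $\Gamma_0$ and $\Gamma_1$ are disjoint and their union is
admissible. In the same way $\bar\beta t_\gamma=0$.

\paragraph{Step 4: the rest.}
We now know that $\omega$ commutes with $\ad[u,\bar u]$ and, by \eqref{Uom},
with $\ad u$. A highest vector of weight zero is a singlet, so $\omega$
commutes with $\ad\bar u$ as well. It commutes with $U$ by \eqref{Uom}, and
with $\bar U$ trivially. Hence $\Theta(\omega)$ commutes with $E'$ and $F'$
in $V_1$, and so does $\Theta(\bar\omega)$. The $sl(2)$ relations reduce to
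\[
\omega\bar\omega\omega=\omega,\qquad
\bar\omega\omega\bar\omega=\bar\omega .
\]
For $\delta\in\Gamma_0$ we have $\omega f_\delta=b_\delta t_\delta$ and
$\omega\bar t_\delta=-b_\delta e_\delta$. Therefore
\[
b_\delta k_\delta=(\omega\bar\omega\omega f_\delta,\bar t_\delta)
=b_\delta^2(\bar\omega t_\delta,e_\delta)=b_\delta^2\,\bar b_\delta k_\delta .
\]
Thus $b_\delta\bar b_\delta=1$, and by symmetry $\bar\Gamma_0=\Gamma_0$.
Lemma 2 gives $\beta\bar t_\delta=\bar\beta t_\delta=0$. So all products of
$\beta$ or $\bar\beta$ with $B_\delta$ or $\bar B_\delta$ vanish, and what
remains of the two cubic equations is \eqref{beta}. This completes the proof
of Theorem 1. \qed

\section{Superaffine basic Lie superalgebras}

Now let $\g$ be the sum of a simple basic classical Lie superalgebra $\g_s$
and an even abelian algebra $\mathfrak a$. Fix positive roots
$\Delta_+$.\footnote{For $psl(n|n)$, $n\ge3$, roots are added as roots of
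$gl(n|n)$. This does not affect $\Phi_\gamma$ or the $\gamma$-strings for
even $\gamma$. For $psl(2|2)$ we use the root system $C_2$, with
two-dimensional odd root spaces.} We allow any splitting $\h=\h_+\oplus\h_-$
into isotropic subspaces. Section 2 holds with the usual sign rule, with
$so(\g)$ replaced by $osp(\g)$. Even roots are non-isotropic, so they still
obey $\gamma(t_\gamma)=\gamma(\bar t_\gamma)=1$.

We adapt Kostant's cascade, which also underlies \cite{SSTP,Joyce,DT}. Start
from the set $\Delta^1$ of all roots. Choose $\theta_i\in\Delta^i_+$ such
that $\theta_i+\alpha$ is not a root for any $\alpha\in\Delta^i_+$. If
$\theta_i$ is even, continue with
$\Delta^{i+1}=\{\alpha\in\Delta^i:\alpha(h_{\theta_i})=0\}$. We say that the
\emph{cascade is even} if this process can be continued until no roots are
left.

\begin{theorem}
For given $\g_s$ and $\Delta_+$, a long construction exists for some
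$\mathfrak a$ and $\h_\pm$ if and only if the cascade is even. A positive
system with even cascade exists for every $\g_s$, except for $sl(m|n)$ with
$m,n$ both odd and $psl(m|m)$ with $m$ odd, which have none. For $sl(m|n)$
with $m+n$ odd one can take $\mathfrak a=0$.
\end{theorem}

\begin{proof}
Suppose that $\theta_1,\dots,\theta_i$ are even, and let
$\alpha\in\Delta^i_+$, $\alpha\ne\theta_i$. This root is the top of its
$\theta_i$-string, so $\alpha(h_{\theta_i})\ge0$. If this value were at least
2, both $\alpha-\theta_i$ and $2\theta_i-\alpha$ would be roots. Whichever of
$\pm(\alpha-\theta_i)$ is positive could then be added to $\theta_i$. So the
value is 0 or 1. It follows inductively that if a root of $\Delta^i$ is a sum
of two positive roots, both lie in $\Delta^i$. Hence
\begin{equation}\label{layer}
\Phi_{\theta_i}=\{\alpha\in\Delta^i_+:\alpha(h_{\theta_i})=1\},\qquad
\Delta^i_+=\{\theta_i\}\sqcup\Phi_{\theta_i}\sqcup\Delta^{i+1}_+ .
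\end{equation}

\emph{Sufficiency.} An even cascade $\Gamma$ obeys (A2) and (A3) by
\eqref{layer}. For a suitable $\mathfrak a$ we can choose vectors
$z_\gamma\in\h$, $\gamma\in\Gamma$, orthogonal to each other and to all
$h_\delta$, $\delta\in\Gamma$, with
$(z_\gamma,z_\gamma)=-(h_\gamma,h_\gamma)$. We can also arrange that the
orthogonal complement $\h'$ of all these $h_\gamma,z_\gamma$ has dimension
divisible by 4. Let $\h_\pm$ be spanned by the $h_\gamma\pm z_\gamma$ and by
complementary isotropic halves $\h'_\pm$ of $\h'$. Then (A1) holds.

Take any skew isomorphism $\beta:\h'_-\to\h'_+$ and let $\bar\beta$ be its
inverse. The verification in Section 3 that \eqref{list} is an
$sl(2)$-triple with $DE=\Db F=0$ used only (A1)--(A3) and \eqref{beta}, and
involved only even operators. It therefore applies here. Since
$\pi_\pm=P_\pm$, the derivations $D,\Db$ have charges $\pm1$. By Lemma 1 we
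get a long construction.

\emph{Necessity.} Step 1 of Section 4 remains valid up to and including
\eqref{exact}. Only even roots occur there, since $E$ and $F$ are even. For a
long construction $D$ is the top of a doublet, so
$D=[E_{(0)},[F_{(0)},D]]$. By \eqref{act}, the first entry of $[F_{(0)},D]$
is $\bar\omega-\bar U$. The block $\g_+\to\g_+$ of the first entry of the
identity is then
\begin{equation}\label{one}
\omega\bar\omega+\bar UU=P_+ .
\end{equation}

Take the part of $\h$-weight zero. It is the sum over $\mu$ of
$\omega_\mu\bar\omega_{-\mu}+\bar U_\mu U_{-\mu}$. A weight $\mu\ne0$ is
non-zero on at least one of $\h_\pm$. By \eqref{exact} and its mirror image,
the term vanishes unless $\mu$ is an even positive root. Such a root is
non-zero on both $\h_\pm$, so the term equals $x_\mu B_\mu\bar B_\mu$ for
some number $x_\mu$. The term with $\mu=0$ vanishes on $\n_+$. Put $x_\mu=0$
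for odd roots. On each positive root space $\g_\alpha$, equation \eqref{one}
now reads
\begin{equation}\label{tri}
x_\alpha+\sum_{\gamma\ \rm even:\ \alpha\in\Phi_\gamma}
x_\gamma\,\ad e_\gamma\ad f_\gamma=1 .
\end{equation}

Assume inductively that, for $j<i$, the root $\theta_j$ is even and $x$
vanishes on $\Phi_{\theta_j}$. By \eqref{layer}, the equations for
$\alpha\in\Delta^i_+$ then involve only $\gamma\in\Delta^i_+$. For
$\alpha=\theta_i$ the sum is empty. So $x_{\theta_i}=1$, and $\theta_i$ is
even. For $\alpha\in\Phi_{\theta_i}$ the term $\gamma=\theta_i$ contributes
1. All other terms have $\gamma\in\Phi_{\theta_i}$ higher than $\alpha$.
Descending in height, we find $x=0$ on $\Phi_{\theta_i}$. Thus the cascade is
even, and $x$ is its indicator function.

\emph{The list.} For $sl(m|n)$, and for $psl(m|m)$ with $m\ge3$, a positive
system is an ordering of the even and odd basis vectors of the defining
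space. The root $\theta_i$ joins the $i$-th vector from the left to the
$i$-th from the right. The cascade is even exactly when the sequence of
parities is a palindrome. Such a sequence exists unless both dimensions are
odd. If $m+n=2r+1$, the cascade has $r$ elements and the rank is $2r$, so the
$z_\gamma$ exist with $\mathfrak a=\h'=0$. For $psl(2|2)$ the cascade
consists of the two long roots of $C_2$, which are even.

For $osp(m|2n)$ use the lexicographic order with the symplectic weights
$\delta_1,\dots,\delta_n$ first. The cascade is
$2\delta_1,\dots,2\delta_n$, followed by that of $so(m)$. For
$D(2,1;\alpha)$, $F(4)$ and $G(3)$ the even part is $sl(2)\oplus\mathfrak k$,
and the odd part is a sum of doublets of this $sl(2)$. Order the roots first
by their $sl(2)$ weight. The cascade is the root of $sl(2)$, followed by the
cascade of $\mathfrak k$.
\end{proof}

The $N=2$ structure on $sl(2|1)$ used in \cite{IKT2} has an even simple root
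and an odd highest root. Theorem 2 confirms that it has no long construction,
and shows that no abelian summand can change this. If both simple roots are
odd, the highest root $\theta$ is even, and
\begin{equation}\label{sl21}
E=D\psi(f_\theta),\qquad F=\Db\psi(e_\theta),\qquad
J=\Theta(P_+-P_-)-K(h_\theta)
\end{equation}
is a long construction with classical central charge $6k_\theta$. Both $N=2$
structures are defined on the same current algebra \eqref{aff}.

\section{$N=4$ supersymmetry and cosets}

The hidden supercharges of a construction are $Q=(\Db E)_{(0)}$ and
$\bar Q=(DF)_{(0)}$. Since $Q=[S,E_{(0)}]$, equation \eqref{Eform} gives
\[
Q\psi(a)=K(\sigma a)-\Theta([\sigma,\ad a]),\qquad\sigma=\omega-U .
\]
For $\bar Q$ one replaces $\sigma$ by $\bar\omega-\bar U$. The four
supercharges of the SCA close on $T_{(0)}=\{D_1,\Db_{-1}\}$. For a long
construction this equals $\partial$ on all of $V$, so the whole affine
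algebra has global $N=4$ supersymmetry.

For a reductive Lie algebra, \eqref{tri} shows that the set $\Gamma$ of a
long construction is the cascade. By Theorem 1, long constructions exist
precisely when the cascade obeys (A1) and $\dim\h_+-|\Gamma|$ is even, in
agreement with \cite{SSTP,DT}. For $sl(2n+1)$ one can satisfy (A1) by taking
the $z_\gamma$ of Section 5 purely imaginary. There are then exactly $2^n$
long constructions up to the torus. The two with $\Gamma_0=\emptyset$ or
$\Gamma_1=\emptyset$ are of the types given in \cite{Par}.

The summands of \eqref{list} generate $N=4$ SCAs with mutually regular
operator products. To see this, take two summands $\s'$ and $\s''$. They
commute in $V_1$, so $[\s'{}_\lambda\s'']=0$ by invariance of the
$(1)$-product. Each of $J'$, $J''$ and $J'+J''$ obeys \eqref{test}. With
respect to the pair of charges we thus have $D=D_{00}+D_{10}+D_{01}$.

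The part $D_{00}+D_{01}$ kills $\s'$. Separating $J''$-charges, so does
$D_{01}$. Now $G''^+=-D_{01}J''$ has zero mode $D_{01}$. Hence
$A_{(0)}G''^+=G''^+_{(0)}A=0$ for $A\in\s'$, and \eqref{skew} gives
$[A_\lambda G''^+]=0$. The same holds for $G''^-$. The fields $\s''$ and
$G''^\pm$ generate the second SCA, so $\s'$ lies in its commutant. This
commutant is stable under $D,\Db$ and therefore contains the first SCA.

In particular, subtracting any collection of summands from a construction
leaves an $N=4$ SCA which commutes with the subtracted one. This extends the
Wolf space coset decomposition \cite{Wolf} to all admissible sets.

\section{The induced mKdV-type hierarchies}

Let $\hbar=0$ and $\kappa\neq0$. For reductive $\g$ the latter means
$\Gamma_1\ne\emptyset$. Dividing the currents by $\kappa$ and multiplying the
bracket by $\kappa$ restores the normalization of \cite{IKT2}.

We take one result from the literature \cite{SKdV}: the minimal $N=4$ SCA
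carries an infinite sequence of local Hamiltonians $H_r$ in involution,
invariant under its four supercharges, with
\[
H_1\propto\int D\Db J,\qquad H_2\propto\int D\Db\,(J^2+2EF).
\]
A Sugawara construction preserves brackets. Substituting \eqref{list} thus
gives commuting flows $\partial_{t_r}=\{H_r,\cdot\,\}$ on $V$. For a long
construction they commute with the global $N=4$ supersymmetry of Section 6.
In particular \eqref{sl21} yields an $N=4$ supersymmetric hierarchy on all
eight $\widehat{sl(2|1)}$ supercurrents.

Call two hierarchies equivalent if, up to rescaling the times, they are
related by a weight-preserving automorphism of $V$ which commutes with $D$
and $\Db$. We claim that for reductive $\g$ the set $\Gamma_1$ is an
invariant, up to symmetries of the Dynkin diagram.

Such an automorphism acts on the $\psi(a)$ by an automorphism of $\g$, since
it commutes with $S$. It acts in the same way on the $j(a)$. It preserves
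$\g_+$, which is the set of $a$ for which $D\psi(a)$ contains no $j$, and
likewise $\g_-$. It therefore preserves their normalizers $\h\oplus\n_\pm$,
and permutes the roots by a diagram symmetry.

Now set the fermions to zero in $D\Db(J^2+2EF)$ and keep the quadratic terms.
The contribution of $J^2$ contains only Cartan currents, because $J$ has
$\h$-weight zero. The contribution of $2EF$ is $2j(\bar u)\,\partial j(u)$.
The linearized second flow of a positive root current is therefore
\[
\partial_{t_2}j(e_\alpha)={\rm const}\cdot(u,e_\alpha)\,\partial^2j(\bar u),
\qquad{\rm const}\neq0 .
\]
This is non-zero exactly for $\alpha\in\Gamma_1$, which proves the claim.

The diagram symmetry of $sl(2n+1)$ fixes every root of the cascade. So the
non-empty subsets $\Gamma_1$ of the cascade give $2^n-1$ pairwise
inequivalent hierarchies on the same $N=2$ affine algebra, each with global
$N=4$ supersymmetry. For $n=1$ this is the long hierarchy of \cite{IKT2}.

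\section{Conclusions}

For reductive Lie algebras, the $N=2$ covariant local realizations of the
minimal $N=4$ SCA are governed by the orthogonality condition (A1) and the
length equation \eqref{length}. Every classical realization survives
quantization with the central charge \eqref{level}, and no new ones appear.
For basic Lie superalgebras the obstruction to a long construction is an odd
root in the cascade.

We have not classified the short constructions for superalgebras. There a
non-zero weight may vanish on $\h_-$, so Step 1 of Section 4 can leave
additional cocycles. We have also not addressed the quantization of the
higher Hamiltonians.

\section*{Appendix: cocycles obeying the Yang--Baxter equation}

We prove Lemma 2. We begin with Drinfeld's description of skew solutions
\cite{Dr}. The space $\m=\im B$ is the annihilator of $\ker B$. Taking
$z\in\ker B$ in \eqref{YB} shows that $\m$ is a subalgebra. The formula
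$\Omega(v,By)=(v,y)$ defines a non-degenerate skew form on $\m$, and
\eqref{YB} says that $\Omega$ is a 2-cocycle.

Suppose that $Bf_\gamma=a_\gamma t_\gamma$ for some $\gamma\in\Gamma$. Then
$t_\gamma\in\m$, so $\m$ is a sum of eigenspaces $\m_q$ of $\ad t_\gamma$.
Also $\Omega(v,t_\gamma)=a_\gamma^{-1}(v,f_\gamma)$. The cocycle identity
for $t_\gamma,v,v'$ becomes
\begin{equation}\label{key}
(q+q')\,\Omega(v,v')=-a_\gamma^{-1}([v,v'],f_\gamma)\qquad
(v\in\m_q,\ v'\in\m_{q'}).
\end{equation}

\emph{The vector $e_\gamma$ lies in $\m$ for $\gamma$ of maximal height.}
Choose such a $\gamma\in\Gamma$. Then $Bf_\gamma=a_\gamma t_\gamma$, and
\begin{equation}\label{Bt}
B\bar t_\gamma=-\sum_{\alpha\in\Gamma}a_\alpha\,\alpha(\bar t_\gamma)\,e_\alpha
+\beta\bar t_\gamma .
\end{equation}
Put $C=\{\alpha\in\Gamma:\alpha(t_\gamma)=1\}$. Taking the component of
\eqref{Bt} in $\m_1$, we see that $\sum_Ca_\alpha e_\alpha\in\m$.

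Let $\alpha\in C$, $\alpha\ne\gamma$. Then $\alpha(h_\gamma)=2$, so
$|\alpha|^2=2|\gamma|^2$ and $\delta=\gamma-\alpha$ is a root. It is positive
by the choice of $\gamma$, and $\delta(t_\gamma)=0$. The component of
$Bf_\delta$ in $\m_1$ is $\sum_{\mu\in C}a_\mu P_+[e_\mu,f_\delta]$.

Suppose that $\nu=\mu-\delta$ is a root for some $\mu\in C$, $\mu\ne\gamma$.
It is lower than $\gamma$ and has $\nu(h_\gamma)=2$, so
$|\nu|^2=|\mu|^2=2|\gamma|^2$. Squaring $\mu+\alpha=\nu+\gamma$ then gives
$\mu(h_\alpha)=1/2$, which is impossible. So only $\mu=\gamma$ contributes,
and $e_\alpha\in\m$. As this holds for all $\alpha\in C\setminus\{\gamma\}$,
we get $e_\gamma\in\m$.

\emph{Condition (A1).} Keep the same $\gamma$. A non-zero $v\in\m_{-1}$ would
have $h_\gamma$-weight $-2$. Then $[e_\gamma,v]$ would be a non-zero element
of $\m$ made of roots higher than $\gamma$. No such roots occur in $\im B$,
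so $\m_{-1}=0$.

Put $v'=e_\gamma$ in \eqref{key}. The right-hand side is
$-a_\gamma^{-1}(v,\bar t_\gamma)$, which vanishes unless $q=0$. Since
$q\ne-1$, we obtain
$\Omega(v,a_\gamma e_\gamma)=-(v,\bar t_\gamma)=-\Omega(v,B\bar t_\gamma)$
for all $v\in\m$. Hence $B\bar t_\gamma=-a_\gamma e_\gamma$. Comparison with
\eqref{Bt} gives $\beta\bar t_\gamma=0$ and
$\alpha(\bar t_\gamma)=\alpha(t_\gamma)=0$ for
$\alpha\in\Gamma\setminus\{\gamma\}$.

Thus $a_\gamma B_\gamma$ and $B-a_\gamma B_\gamma$ have $t_\gamma$-weights 1
and 0. Equation \eqref{YB} is quadratic and $\h$-equivariant. Its components
of weights 2 and 0 show that each of these two operators solves it. Induction
on $|\Gamma|$ now proves (A1). It also shows, for every $\gamma\in\Gamma$,
that $\beta\bar t_\gamma=0$ and that $B_\gamma$ solves \eqref{YB}.

\emph{Condition (A2).} Apply \eqref{key} to the solution $B_\gamma$. For
$\alpha\in\Phi_\gamma$ take $v=e_\alpha$, which is a multiple of
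$B_\gamma f_{\gamma-\alpha}$, and $v'=B_\gamma f_\alpha=[e_\gamma,f_\alpha]$.
Here $q+q'=1$, so
\begin{equation}\label{str}
(e_\alpha,f_\alpha)=-([e_\alpha,[e_\gamma,f_\alpha]],f_\gamma)
=(e_\alpha,[f_\gamma,[e_\gamma,f_\alpha]]).
\end{equation}
Hence $\ad f_\gamma\ad e_\gamma$ has eigenvalue 1 on $f_\alpha$. On a string
of $d+1$ roots its eigenvalues are $i(d+1-i)$, $0\le i\le d$. So $d=1$.

\emph{Condition (A3).} Return to $B$. By (A1) and (A2) we have
$Bf_\gamma=a_\gamma t_\gamma$ and $B\bar t_\gamma=-a_\gamma e_\gamma$ for
every $\gamma\in\Gamma$. So \eqref{key} holds for all these $\gamma$. The
space $\m$ contains all $t_\gamma$ and $e_\gamma$, and hence $\im\beta$. For
$\alpha\in\bigcup_\Gamma\Phi_\gamma$ we have
\[
Bf_\alpha=\sum_{\gamma\in\Gamma:\ \alpha\in\Phi_\gamma}
a_\gamma[e_\gamma,f_\alpha].
\]
By (A1) the operators $\ad t_\gamma$ separate the summands, so each summand
lies in $\m$. Since $\Phi_\gamma$ is stable under
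$\alpha\mapsto\gamma-\alpha$, it follows that $e_\alpha\in\m$. By \eqref{key}
and \eqref{str}, each summand contributes $(e_\alpha,f_\alpha)$ to
$\Omega(e_\alpha,Bf_\alpha)$. By definition of $\Omega$ the total is also
$(e_\alpha,f_\alpha)$. So there is exactly one summand, which is (A3). \qed

\end{document}
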